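\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{\bf Interacting dark energy models that follow from an action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we determine which non-gravitational interactions $Q=3HF(\rho_{dm},\rho_{de})$ can be derived from a stable and causal first-derivative action. The dark sector may contain any number of coupled scalar fields, fluids and solids. We prove an upper bound on the density of cold matter in such a theory. An explicit action, in which cold matter is exactly geodesic, shows that the bound is sharp. For a constant equation of state parameter $\omega$, all dark matter can be cold if and only if $-(1-\omega^{2})/|\omega|\le F/\rho_{de}\le(1+\omega)(4+3\omega)/(3|\omega|)$. We apply the result to the logarithmic interactions of Khurshudyan and Khurshudyan. For one of them we obtain an action valid from the matter era to the accelerated scaling attractor, while several of the reported phantom best fits are excluded. We also express the bound through the deceleration and statefinder parameters.
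\end{abstract}

\section{Introduction}\label{sec:INT}

Energy exchange between dark energy and dark matter is widely used to model the accelerated expansion of the universe and to address the coincidence problem~\cite{Wang}. The exchange rate is usually postulated in the form
\begin{equation}\label{eq:Q}
Q=3HF(\rho_{dm},\rho_{de}).
\end{equation}
Khurshudyan and Khurshudyan~\cite{KK} introduced $F\propto\rho_{de}\log(\rho_{de}/\rho_{dm})$ and $F\propto\rho_{dm}\log(\rho_{de}/\rho_{dm})$, and showed numerically that both can fit background data. They also stressed that no underlying theory was available from which the interaction could be obtained.

Our purpose is to construct an action for these interactions, and to decide for an arbitrary smooth $F$ when a stable and causal one exists. As in Ref.~\cite{KK}, the dark sector has total density and pressure
\begin{equation}\label{eq:eff}
\rho=\rho_{dm}+\rho_{de},\qquad P=\omega\rho_{de},
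\end{equation}
where both densities are positive and $\omega$ is a negative constant.

Several approaches to this problem exist. Phenomenological models are screened by positivity of the densities and by the doom factor, which diagnoses a large scale instability of the usual fluid description~\cite{VMM}~-~\cite{Fig}. Eq.~(\ref{eq:Q}) can be made covariant by replacing $3H$ with a local expansion rate in the conservation equations~\cite{GDM}. Scalar field potentials can be reconstructed for given interacting histories~\cite{Ros,PSY}. B\"ohmer, Tamanini and Wright~\cite{BTW} found that a derivative coupling of quintessence to a fluid gives an exchange proportional to the expansion rate. On the restrictive side, stability of isotropic media implies the null energy condition~\cite{DGNR}. Moreover, Beltr\'an Jim\'enez et al.~\cite{BGJP} recently showed that a shift-symmetric system of one fluid and one superfluid cannot stably support slow-roll expansion. A solid can sustain negative pressure~\cite{BS,ENW}, and has been used to unify the dark sector~\cite{Solid}.

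To our knowledge, no necessary and sufficient condition on $F$ has been obtained. We derive one under the following three requirements:
\begin{enumerate}
\item The action is covariant, minimally coupled to gravity, and contains at most first derivatives of the dark fields.
\item Eq.~(\ref{eq:Q}) is a law of the dark sector, so it holds for any amount of baryons and radiation.
\item Short waves have non-negative energy and do not propagate faster than light.
\end{enumerate}

The plan of the paper is the following. In section~\ref{sec:MC} we state and prove the criterion and give its cosmographic form. In sections~\ref{sec:M1} and~\ref{sec:M2} we apply it to the two logarithmic models. Section~\ref{sec:Dis} summarizes the results and their limits.

\section{Models and theoretical constraints}\label{sec:MC}

We consider a flat FRW universe in general relativity, with $8\pi G=1$ and
\begin{equation}\label{eq:cons}
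\dot\rho_{dm}+3H\rho_{dm}=Q,\qquad \dot\rho_{de}+3H(1+\omega)\rho_{de}=-Q.
\end{equation}
These equations are equivalent to
\begin{equation}\label{eq:hK}
\dot\rho=-3Hh,\qquad \dot P=-3HK,
\end{equation}
where
\begin{equation}
h=\rho_{dm}+(1+\omega)\rho_{de},\qquad K=\omega\left[(1+\omega)\rho_{de}+F\right].
\end{equation}

By a \emph{theory} we mean a covariant Lagrangian depending on finitely many scalar fields and their first derivatives. The fields are of two kinds. Singlets $\varphi^{\alpha}$ are homogeneous on the background and may have any potential. Triplets $\varphi^{rI}$, $I=1,2,3$, are proportional on the background to the comoving coordinates, and describe fluids or solids. The Lagrangian is invariant under shifts of the triplets and under a common $O(3)$ transformation of the index $I$. Lagrange multipliers are allowed if their elimination leaves a smooth Hamiltonian density. We also allow labels that are constant along the flow, such as the entropy per particle. They do not propagate and are held at their background values.

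A theory \emph{generates} $Q$ on a set of densities if each point of the set is represented, through Eq.~(\ref{eq:eff}), by an FRW state of the fields whose evolution obeys Eq.~(\ref{eq:cons}) for any amount of uncoupled matter. It is \emph{healthy} if short plane waves on these states have non-negative energy and speeds not exceeding $1$. Thus it has no ghost, gradient instability or superluminal mode.

Finally, a short longitudinal mode is \emph{cold} if it has zero speed and carries no stress. We will see that in a gravitational potential $\Psi$ the density perturbation of the cold modes obeys the equation of dust, $\delta\ddot\rho_{c}=\rho_{c}\nabla^{2}\Psi$, at leading order in derivatives. The coefficient $\rho_{c}$ defines the density of cold matter. It is a physical quantity, independent of how $\rho$ is split in Eq.~(\ref{eq:eff}).

\medskip
\noindent{\bf Criterion.} {\em (i) If a healthy theory generates $Q$, then
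\begin{equation}\label{eq:main}
0\le\rho_{c}\le\rho_{max}\equiv\min\left\{h-K,\;h+\tfrac34K\right\}.
\end{equation}
If it contains only singlets and fluids, then in addition $K\ge0$.

(ii) Take any smooth one-parameter family of solutions of Eq.~(\ref{eq:cons}), or of arcs of solutions. Let $C$ be a smooth function on it with $0<C\le\rho_{max}$ and $C<h$. Then a single healthy theory generates $Q$ on the whole family and has $\rho_{c}=C$.}
\medskip

The condition $C<h$ is automatic unless $K=0$. A generic one-parameter family of solutions fills an open region of the $(\rho_{dm},\rho_{de})$ plane, so part (ii) covers an open set of initial densities.

\subsection{Derivation of the bound}\label{ss:nec}

Short waves can be studied in a local inertial frame, neglecting terms with fewer derivatives. Let $E(\varphi,\Pi,D_{i})$ be the Hamiltonian density, where $\Pi$ are the momenta and $D_{i}=\partial_{i}\varphi$. Subscripts on $E$ denote derivatives, and a dot product is a sum over fields. The principal part of the field equations is
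\begin{equation}\label{eq:Ham}
\partial_{t}D_{i}=\partial_{i}E_{\Pi},\qquad \partial_{t}\Pi=\partial_{i}E_{D_{i}}.
\end{equation}
The stress tensor is
\begin{equation}\label{eq:Tij}
T^{ij}=(\Pi\cdot E_{\Pi}-E)\,\delta^{ij}+E_{D_{i}}\cdot D_{j}.
\end{equation}
The energy-momentum tensor is symmetric. In particular, the momentum density equals the energy flux, which gives the identity
\begin{equation}\label{eq:Lor}
\Pi\cdot D_{i}=E_{\Pi}\cdot E_{D_{i}}.
\end{equation}

On the background $D^{rI}_{i}=\ell_{r}\delta^{I}_{i}$, while $D^{\alpha}_{i}$ and $\Pi_{rI}$ vanish. Consider perturbations depending on $t$ and $x^{1}$, and group them as
\begin{equation}
\theta=(\delta\Pi_{\alpha},\,\delta D_{1}^{r1}),\qquad
\kappa=(\delta D_{1}^{\alpha},\,\delta\Pi_{r1}),\qquad
\eta=(\delta D_{1}^{r2}),\qquad \sigma=(\delta\Pi_{r2}).
\end{equation}
The variables with $I=3$ are a copy of $\eta$ and $\sigma$. These groups transform differently under reflections of the three axes, so the Hessian of $E$ does not mix them. Denote its blocks on $\theta$, $\kappa$ and $\eta$ by $B_{L}$, $W$ and $B_{T}$. By isotropy, the block on $\sigma$ is the triplet block of $W$. We extend $B_{T}$ by zero on the singlets, so that the three matrices have the same size.

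By Eq.~(\ref{eq:Ham}), the squared longitudinal speeds are the eigenvalues of $WB_{L}$. The matrix $WB_{T}$ is block triangular, and its nonzero eigenvalues are the nonzero squared transverse speeds. In a healthy theory $W$, $B_{L}$ and $B_{T}$ are non-negative. Writing $W=VV^{T}$, we therefore obtain two symmetric matrices
\begin{equation}\label{eq:A}
A_{L}=V^{T}B_{L}V,\qquad A_{T}=V^{T}B_{T}V,\qquad 0\le A_{L},A_{T}\le1.
\end{equation}

Let $N=(\Pi_{\alpha},\ell_{r})$ be the background value of the variables in $\theta$, and let $M$ be the gradient of $E$ with respect to them. Then $\delta\rho=M\cdot\theta$, and Eq.~(\ref{eq:Tij}) gives $h=E+T^{11}=M\cdot N$. Linearizing Eq.~(\ref{eq:Lor}) in $\kappa$ gives $N\cdot\kappa=M\cdot W\kappa$, that is $N=WM$. With $\zeta=V^{T}M$ we find
\begin{equation}\label{eq:sum1}
N=V\zeta,\qquad h=|\zeta|^{2}.
\end{equation}

Next we compute $K$. Eq.~(\ref{eq:Tij}) gives
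\begin{equation}\label{eq:dT}
\delta T^{11}=N\cdot B_{L}\theta,\qquad \delta T^{12}=N\cdot B_{T}\eta.
\end{equation}
By isotropy, the traceless stress of any perturbation has the form
\begin{equation}
\delta T^{\langle ij\rangle}=2\sum_{r}\nu_{r}\,\delta D^{r}_{\langle ij\rangle},
\end{equation}
where $D^{r}_{ij}\equiv D_{i}^{rj}$ and angular brackets denote the symmetric traceless part. Comparison with $\delta T^{12}$ shows that $\nu=B_{T}N$. For a longitudinal wave it follows that
\begin{equation}\label{eq:dP}
\delta T^{\langle11\rangle}=\tfrac43N\cdot B_{T}\theta,\qquad
\delta P=N\cdot\left(B_{L}-\tfrac43B_{T}\right)\theta.
\end{equation}
At fixed $\varphi$, the scalar $\delta P$ depends only on $\delta\Pi_{\alpha}$ and on the traces of $\delta D^{r}$. Hence the last formula applies to isotropic perturbations as well, with $\theta=(\delta\Pi_{\alpha},3\delta\ell_{r})$. The exact FRW equations of the fields are
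\begin{equation}
\dot\varphi^{\alpha}=E_{\Pi_{\alpha}},\qquad
\dot\Pi_{\alpha}=-3H\Pi_{\alpha}-E_{\varphi^{\alpha}},\qquad
\dot\ell_{r}=-H\ell_{r}.
\end{equation}
Therefore
\begin{equation}\label{eq:Y}
\dot P=-3H\,N\cdot\left(B_{L}-\tfrac43B_{T}\right)N+Y,
\end{equation}
where $Y$ depends on the state of the dark fields but not on $H$. Adding uncoupled matter changes $H$ without changing this state. Agreement with Eq.~(\ref{eq:hK}) then requires $Y=0$ and
\begin{equation}\label{eq:sum2}
K=\zeta\cdot A_{L}\zeta-\tfrac43\,\zeta\cdot A_{T}\zeta.
\end{equation}
For a single solid this reduces to the known relation $\dot P/\dot\rho=c_{L}^{2}-\frac43c_{T}^{2}$~\cite{BS,ENW}. In general, Eqs.~(\ref{eq:sum1}) and~(\ref{eq:sum2}) are analogues of the acoustic sum rules of condensed matter physics (see, for instance, Ref.~\cite{Blakie}).

We now identify the cold matter. A potential $\Psi$ multiplies $E$ by $1+\Psi$, so that
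\begin{equation}
\partial_{t}\theta=W\partial_{1}\kappa,\qquad
\partial_{t}\kappa=\partial_{1}(B_{L}\theta+M\Psi).
\end{equation}
The component of $\theta$ in the kernel of $W$ is frozen. Writing the remainder as $V\vartheta$, we have
\begin{equation}\label{eq:wave}
\partial_{t}^{2}\vartheta=\partial_{1}^{2}(A_{L}\vartheta+\zeta\Psi),\qquad
\delta\rho=\zeta\cdot\vartheta.
\end{equation}
By Eqs.~(\ref{eq:dT}) and~(\ref{eq:dP}), the cold modes form the subspace
\begin{equation}\label{eq:cold}
\mathcal C=\{v:\ A_{L}v=0,\ \ \zeta\cdot A_{T}v=0\}.
\end{equation}
Decompose $\zeta=\zeta_{0}+\zeta_{1}$, with $\zeta_{0}\in\mathcal C$ and $\zeta_{1}\perp\mathcal C$. The cold modes carry $\delta\rho_{c}=\zeta_{0}\cdot\vartheta$, and Eq.~(\ref{eq:wave}) gives $\delta\ddot\rho_{c}=|\zeta_{0}|^{2}\partial_{1}^{2}\Psi$. Thus
\begin{equation}
\rho_{c}=|\zeta_{0}|^{2},\qquad h-\rho_{c}=|\zeta_{1}|^{2}.
\end{equation}

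Since $\zeta_{0}\in\mathcal C$, we have
\begin{equation}
\zeta\cdot A_{L}\zeta=\zeta_{1}\cdot A_{L}\zeta_{1},\qquad
\zeta\cdot A_{T}\zeta=\zeta_{1}\cdot A_{T}\zeta_{1}-\zeta_{0}\cdot A_{T}\zeta_{0}.
\end{equation}
By Eq.~(\ref{eq:A}), both quantities lie between $0$ and $h-\rho_{c}$. Eq.~(\ref{eq:sum2}) now yields
\begin{equation}
-\tfrac43(h-\rho_{c})\le K\le h-\rho_{c},
\end{equation}
which is Eq.~(\ref{eq:main}). If all triplets are fluids, $\eta$ is a volume-preserving relabelling and costs no energy. Then $B_{T}=0$ and $K\ge0$. This proves part (i).

\subsection{Construction of the action}\label{ss:suf}

Let $s$ label the given family. Eq.~(\ref{eq:cons}) determines each solution as a function of $a$, without reference to $H$. Put $n=a^{-3}$, and regard $\rho$, $C$, $h$ and $K$ as functions of $(n,s)$. Denote the first of them by $R(n,s)$. Eq.~(\ref{eq:hK}) becomes
\begin{equation}\label{eq:R}
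h=nR_{n},\qquad P=nR_{n}-R,\qquad K=n^{2}R_{nn}.
\end{equation}

We take one singlet $\tau$ and one triplet $\phi^{I}$, and from now on define $n$ by
\begin{equation}
X^{IJ}=\partial_{\mu}\phi^{I}\partial^{\mu}\phi^{J},\qquad
n=\sqrt{\det X},\qquad
\Sigma=\tfrac12\left(n^{-2/3}\,{\rm tr}X-3\right).
\end{equation}
Let $u^{\mu}$ be the future unit vector with $u^{\mu}\partial_{\mu}\phi^{I}=0$, and let $\gamma=u^{\mu}\partial_{\mu}\tau$. The Lagrangian of the dark sector is
\begin{equation}\label{eq:L}
\mathcal L=-\frac{\varrho}{2}\left(\partial_{\mu}\tau\,\partial^{\mu}\tau+1\right)
-R-C(\gamma-1)-\mu\Sigma+\lambda\,nu^{\mu}\partial_{\mu}s,
\end{equation}
where $\varrho$ and $\lambda$ are Lagrange multipliers and the shear modulus is
\begin{equation}
\mu(n,s)=\tfrac37\,(h-K-C).
\end{equation}
The ingredients are known separately: Lagrange multiplier dust~\cite{BK,LSV}, a solid~\cite{BS,ENW}, the derivative coupling of Ref.~\cite{BTW}, and an advected label~\cite{Brown}. In contrast to Ref.~\cite{BTW}, the singlet here describes dark matter.

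The current $nu^{\mu}$ is identically conserved, and $\sqrt{-g}\,nu^{\mu}$ does not depend on the metric. Moreover, $\partial n/\partial g^{\mu\nu}=n\Delta_{\mu\nu}/2$, where $\Delta_{\mu\nu}=g_{\mu\nu}+u_{\mu}u_{\nu}$. With $U_{\mu}=-\partial_{\mu}\tau$ and $F_{c}=C-nC_{n}$, variation of the metric gives
\begin{align}\label{eq:T}
T_{\mu\nu}={}&\varrho\,U_{\mu}U_{\nu}+(R-C+\mu\Sigma)\,u_{\mu}u_{\nu}\nonumber\\
&+\left[nR_{n}-R+(1-\gamma)F_{c}+(n\mu_{n}-\mu)\Sigma\right]\Delta_{\mu\nu}\nonumber\\
&+\mu n^{-2/3}\left(\partial_{\mu}\phi^{I}\partial_{\nu}\phi^{I}-\tfrac13\,{\rm tr}X\,\Delta_{\mu\nu}\right).
\end{align}
The multiplier $\varrho$ makes $U_{\mu}$ a unit gradient, so $U^{\mu}$ is geodesic. The multiplier $\lambda$ imposes $u^{\mu}\partial_{\mu}s=0$, and the equation for $s$ determines $\lambda$. Variation of $\tau$ gives
\begin{equation}\label{eq:J}
\nabla_{\mu}(\varrho U^{\mu}-Cu^{\mu})=0.
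\end{equation}
Since $u^{\mu}\partial_{\mu}n=-n\nabla_{\mu}u^{\mu}$, in every spacetime
\begin{equation}\label{eq:cov}
\nabla_{\mu}(\varrho U^{\mu}U^{\nu})=(\nabla_{\mu}u^{\mu})\,F_{c}(n,s)\,U^{\nu}.
\end{equation}

On an FRW background, $\tau=t$, $\phi^{I}\propto x^{I}$, $n\propto a^{-3}$, $\gamma=1$, $\Sigma=0$, and $s$ is constant. The equations for $\phi^{I}$ hold by homogeneity and isotropy. Eq.~(\ref{eq:J}) conserves the charge $a^{3}(\varrho-C)$. When it vanishes, Eq.~(\ref{eq:T}) gives $\rho=R$ and $P=nR_{n}-R$. These are exactly the given solutions, for any $a(t)$, so the theory generates $Q$. A nonzero charge only adds a term proportional to $a^{-3}$ to $\rho$. If $C=\rho_{dm}$, then $F_{c}=F$ on the background, and Eq.~(\ref{eq:cov}) is a covariant form of Eq.~(\ref{eq:Q}).

To check the perturbations, put $\tau=t+\chi$ and $\phi^{I}\propto x^{I}-\xi^{I}$ in a local inertial frame. To second order,
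\begin{equation}
n=\bar n\,\det(1-\partial\xi)\left(1-\tfrac12\dot\xi^{2}\right),\qquad
\gamma-1=\dot\chi+\tfrac12\dot\xi^{2}+\dot\xi\cdot\nabla\chi.
\end{equation}
The determinant differs from $1$ by a total derivative. The principal quadratic Lagrangian is therefore
\begin{align}\label{eq:L2}
\mathcal L_{2}={}&\Pi\dot\chi+\tfrac12(h-C)\dot\xi^{2}-C\,\dot\xi\cdot\nabla\chi-\tfrac12C(\nabla\chi)^{2}\nonumber\\
&-\tfrac12K(\nabla\cdot\xi)^{2}-\mu\,\partial_{\langle i}\xi_{j\rangle}\partial_{\langle i}\xi_{j\rangle},
\end{align}
where $\Pi=\delta\varrho+\frac12C\dot\chi+nC_{n}\nabla\cdot\xi$ replaces the multiplier. The Hessian in $(\delta\varrho,\dot\chi,\dot\xi)$ has determinant $-(h-C)^{3}\ne0$, so a smooth Hamiltonian exists near the background. The energy density of a plane wave is
\begin{equation}\label{eq:E2}
\tfrac12C(\partial_{1}\chi)^{2}+\tfrac12(h-C)\dot\xi^{2}
+\tfrac12\left(K+\tfrac43\mu\right)(\partial_{1}\xi^{1})^{2}+\tfrac12\mu(\partial_{1}\xi^{\perp})^{2}.
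\end{equation}
Normalize the triplet so that $\ell=1$. Its longitudinal momentum is then $C\partial_{1}\chi-(h-C)\dot\xi^{1}$. In the notation of subsection~\ref{ss:nec} we read off $M=(1,h)$, $B_{L}={\rm diag}(0,K+\frac43\mu)$, $B_{T}={\rm diag}(0,\mu)$ and
\begin{equation}
V=\begin{pmatrix}\sqrt C&-C/\sqrt{h-C}\\0&1/\sqrt{h-C}\end{pmatrix},\qquad
\zeta=\left(\sqrt C,\sqrt{h-C}\right).
\end{equation}
Thus $A_{L}={\rm diag}(0,c_{L}^{2})$ and $A_{T}={\rm diag}(0,c_{T}^{2})$, where
\begin{equation}\label{eq:speeds}
c_{L}^{2}=\frac47\,\frac{h+\frac34K-C}{h-C},\qquad
c_{T}^{2}=\frac37\,\frac{h-K-C}{h-C},\qquad
c_{L}^{2}+c_{T}^{2}=1.
\end{equation}
Both squared speeds are non-negative because $C\le\rho_{max}$, and hence neither exceeds $1$. All terms of Eq.~(\ref{eq:E2}) are non-negative, so the theory is healthy. The two speeds cannot vanish together, so $\mathcal C$ is spanned by $(1,0)$ and $\rho_{c}=C$. This proves part (ii).

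\subsection{Constraints on the interaction and on cosmography}\label{ss:cons}

It is convenient to write $\rho_{max}=\rho_{dm}\min\{\Gamma_{+},\Gamma_{-}\}$. With $y=\log(\rho_{de}/\rho_{dm})$,
\begin{equation}\label{eq:Gamma}
\begin{aligned}
\Gamma_{+}&=\frac{h-K}{\rho_{dm}}=1+(1-\omega^{2})e^{y}+|\omega|\frac{F}{\rho_{dm}},\\
\Gamma_{-}&=\frac{h+\frac34K}{\rho_{dm}}=1+(1+\omega)\left(1+\tfrac34\omega\right)e^{y}-\tfrac34|\omega|\frac{F}{\rho_{dm}}.
\end{aligned}
\end{equation}
Having $\rho_{c}=\rho_{dm}$ requires $\Gamma_{\pm}\ge1$, that is
\begin{equation}\label{eq:window}
-\frac{1-\omega^{2}}{|\omega|}\le\frac{Q}{3H\rho_{de}}\le\frac{(1+\omega)(4+3\omega)}{3|\omega|}.
\end{equation}
The upper end minus the lower end is $7(1+\omega)/(3|\omega|)$. The interval is therefore empty for $\omega<-1$, and for $\omega=-1$ it leaves only the $\Lambda$CDM model. For $\omega>-1$ we have $\rho_{dm}<h$, and part (ii) applies with $C=\rho_{dm}$. Hence \emph{a healthy theory generates $Q$ with all dark matter cold if and only if Eq.~(\ref{eq:window}) holds.}

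For $Q=3Hb\rho_{de}$ this is the exact allowed range of $b$. For the doom factor $Q/[3H(1+\omega)\rho_{de}]$ of Ref.~\cite{Gavela}, the allowed interval tends to $[-2,1/3]$ as $\omega\to-1$.

The bound can also be expressed through the deceleration parameter $q$ and the statefinder $S_{3}=\dddot a/(aH^{3})$~\cite{S3}. In the two component universe, the Friedmann equations give $h=2H^{2}(1+q)$ and $K=\frac23H^{2}(S_{3}-1)$. Therefore
\begin{equation}\label{eq:cosmo}
\Omega_{c}\le\frac23(1+q)-\max\left\{\frac29(S_{3}-1),\ \frac16(1-S_{3})\right\}.
\end{equation}
This remains true when baryons are added and counted in $\Omega_{c}$, because dust contributes equally to $h$ and $\rho_{c}$ and not to $K$. The $\Lambda$CDM model saturates the inequality.

Consider finally a scaling solution $y=y_{*}$. Here $P=\omega_{*}\rho$ with constant $\omega_{*}=\omega\Omega_{de}$, so $K=\omega_{*}h$ and
\begin{equation}\label{eq:star}
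\rho_{dm}\Gamma_{+}=(1+\omega_{*})(1-\omega_{*})\rho,\qquad
\rho_{dm}\Gamma_{-}=(1+\omega_{*})\left(1+\tfrac34\omega_{*}\right)\rho.
\end{equation}
For $-1<\omega_{*}<0$ we have $K<0$. No healthy system of singlets and fluids generates such a solution, whatever the number of fields and the potentials. This is an obstruction of the type found in Ref.~\cite{BGJP} for two shift-symmetric components. With a solid the solution can be generated, but
\begin{equation}\label{eq:scal}
\Omega_{c}\le\tfrac16(1+q)(3+2q).
\end{equation}
For instance, an accelerated scaling state with $\Omega_{c}=0.28$ must have $q\ge-0.3$.

\section{Model 1}\label{sec:M1}

The first interaction of Ref.~\cite{KK} is
\begin{equation}\label{eq:Q1}
Q=3Hb\rho_{de}\log\left[\frac{\rho_{de}}{\rho_{dm}}\right].
\end{equation}
The version with the inverted ratio corresponds to $b<0$ in our notation. Since $Q$ changes sign at $y=0$, the directions of transfer named below refer to the present epoch. In this and the next section we put $\beta=|\omega b|$ and take $-1.2\le\omega<0$ and $0<\beta\le1$. This range contains all interacting best fits of Ref.~\cite{KK}.

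We study the solutions that pass through equality of the two densities. We call a model \emph{admissible} if a healthy theory with $\rho_{c}>0$ generates these solutions during their whole evolution. Both interactions are homogeneous of degree one in the densities, so the required family consists of the positive multiples of one solution. By the criterion, a model is admissible if and only if $\Gamma_{\pm}>0$ along this solution. Indeed, in that case any smooth $C$ with $0<C<\rho_{max}$ can be used.

For Eq.~(\ref{eq:Q1}), Eq.~(\ref{eq:cons}) reduces to
\begin{equation}\label{eq:y1}
\frac{dy}{d\log a}=3\left[|\omega|-bG(y)\right],\qquad G(y)=y(1+e^{y}).
\end{equation}
Since $G'=1+(1+y)e^{y}\ge1-e^{-2}$, the function $G$ increases from $-\infty$ to $+\infty$. There is exactly one fixed point $y_{*}$, and it has the sign of $b$.

\subsection{Transfer from dark energy to dark matter}\label{ss:11}

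Let $b>0$. The right side of Eq.~(\ref{eq:y1}) is positive for $y<y_{*}$ and grows only linearly as $y\to-\infty$. Hence $y$ increases from $-\infty$ to $y_{*}$ as $a$ runs from $0$ to $\infty$. The parameter $q$ decreases monotonically from $1/2$ to $(1+3\omega_{*})/2$.

We claim that the model is admissible if and only if $\omega_{*}\ge-1$. This inequality always holds for $\omega\ge-1$. For $\omega=-1-\epsilon$ with $\epsilon>0$ it means $e^{-y_{*}}\ge\epsilon$, or equivalently $bG(-\log\epsilon)\ge|\omega|$. The claim therefore reads
\begin{equation}\label{eq:adm1}
\omega\ge-1,\qquad\text{or}\qquad
\omega=-1-\epsilon\quad\text{with}\quad b\ge\frac{\epsilon}{\log(1/\epsilon)}.
\end{equation}

If $\omega_{*}<-1$, Eq.~(\ref{eq:star}) gives $\Gamma_{+}<0$ near $y_{*}$, which proves necessity. If $\omega_{*}\ge-1$, it gives $\Gamma_{\pm}(y_{*})\ge0$. By Eq.~(\ref{eq:Gamma}),
\begin{equation}\label{eq:G1}
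\begin{aligned}
e^{-y}\Gamma_{+}&=e^{-y}+1-\omega^{2}+\beta y,\\
e^{-y}\Gamma_{-}&=e^{-y}+(1+\omega)\left(1+\tfrac34\omega\right)-\tfrac34\beta y.
\end{aligned}
\end{equation}
The second expression is strictly decreasing, so it is positive for $y<y_{*}$. The first is strictly convex, with minimum $1-\omega^{2}+\beta(1-\log\beta)$ at $y=-\log\beta$. This minimum is positive for $\omega\ge-1$.

For $\omega<-1$ there are two cases. If $-\log\beta\ge y_{*}$, the first expression is also strictly decreasing for $y<y_{*}$, and hence positive there. Otherwise $\beta>e^{-y_{*}}\ge\epsilon$. Since $\beta(1-\log\beta)$ increases on $(0,1]$, the minimum then exceeds $\epsilon[\log(1/\epsilon)-1-\epsilon]$, which is positive for $\epsilon\le0.2$. This proves Eq.~(\ref{eq:adm1}).

The function $R(n,s)$ in the Lagrangian is given parametrically, for $y<y_{*}$ and $s>0$, by
\begin{equation}\label{eq:R1}
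\begin{aligned}
\log n&=-\int_{0}^{y}\frac{dx}{|\omega|-bG(x)},\\
R&=s\,(1+e^{-y})\exp\left[-\int_{0}^{y}\frac{1+\omega+bx}{|\omega|-bG(x)}\,dx\right].
\end{aligned}
\end{equation}
At early times $\Gamma_{\pm}\to1$, so $C$ can be chosen with $\rho_{c}/\rho_{dm}\to1$. However, $F/\rho_{de}=by$ is unbounded, and Eq.~(\ref{eq:window}) shows that $\rho_{c}=\rho_{dm}$ cannot hold at all times.

The best fit of Ref.~\cite{KK} for this model, $\{\Omega^{(0)}_{dm},\omega,b\}=\{0.28,-0.97,0.105\}$, satisfies Eq.~(\ref{eq:adm1}). It has $y_{*}\simeq1.58$ and $\omega_{*}\simeq-0.80$. Eqs.~(\ref{eq:L}) and~(\ref{eq:R1}) thus give a healthy action for it, from the matter era to the accelerated attractor. Today $e^{y}=18/7$ and $\Gamma_{-}\simeq0.84$. In every healthy theory generating this fit, at most $84\%$ of the present dark matter is cold.

\subsection{Transfer from dark matter to dark energy}

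Let $b<0$. Now $y_{*}<0$ is a repeller, and $y$ increases from $y_{*}$ to $+\infty$. Since $\int^{\infty}dy/G$ converges, this happens at a finite scale factor. Along the way
\begin{equation}
\Gamma_{+}=1+e^{y}(1-\omega^{2}-\beta y)\to-\infty,
\end{equation}
so the model is never admissible.

In our sign convention, the two fits of this type printed in Ref.~\cite{KK} are $\{0.28,-1.1,-0.24\}$ and $\{0.28,-1.2,-0.3\}$. At $z=0$ they have $\Gamma_{+}\simeq-0.18$ and $\Gamma_{+}\simeq-1.0$, respectively. No healthy theory generates them even at the present epoch.

\section{Model 2}\label{sec:M2}

The second interaction of Ref.~\cite{KK} is
\begin{equation}\label{eq:Q3}
Q=3Hb\rho_{dm}\log\left[\frac{\rho_{de}}{\rho_{dm}}\right].
\end{equation}
It gives $dy/d\log a=3[|\omega|+bG(-y)]$, which again has a single fixed point $y_{*}$ with the sign of $b$. From Eq.~(\ref{eq:Gamma}),
\begin{equation}
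\begin{aligned}
\Gamma_{+}&=1+(1-\omega^{2})e^{y}+|\omega|by,\\
\Gamma_{-}&=1+(1+\omega)\left(1+\tfrac34\omega\right)e^{y}-\tfrac34|\omega|by.
\end{aligned}
\end{equation}

For $b>0$ the solution covers $y<y_{*}$, and reaches $y=-\infty$ at a finite redshift. There $\Gamma_{+}\to-\infty$, so the model is not admissible.

For $b<0$ the variable $y$ increases from $y_{*}<0$ to $+\infty$ as $a$ runs from $0$ to $\infty$. If $\omega\le-1$, then $\Gamma_{+}\to-\infty$ in the future. If $\omega>-1$, the function $\Gamma_{-}$ is increasing, and it is positive at $y_{*}$ by Eq.~(\ref{eq:star}). The function $\Gamma_{+}$ exceeds $1$ for $y\le0$, and its global minimum is $1+\beta-\beta\log[\beta/(1-\omega^{2})]$. Since the solution covers all $y>0$, the model is admissible if and only if
\begin{equation}\label{eq:adm2}
b<0\qquad\text{and}\qquad 1-\omega^{2}>\beta\,e^{-1-1/\beta}.
\end{equation}

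All three best fits of Ref.~\cite{KK} for this model have $\omega=-1.05$ and violate Eq.~(\ref{eq:adm2}). The one with the smallest $\chi^{2}$ is $\{0.28,-1.05,-0.055\}$ in our convention. It can still be generated today, with $\rho_{c}/\rho_{dm}\le\Gamma_{+}\simeq0.68$. However, $\Gamma_{+}$ becomes negative before $\Omega_{de}$ reaches $0.9$, and no healthy theory can follow the solution beyond that zero.

\section{Discussion}\label{sec:Dis}

Interactions proportional to the Hubble rate are usually introduced directly in the conservation equations. We have found when they follow from a stable and causal first-derivative action. The bound (\ref{eq:main}) holds for any number of scalar fields, fluids and solids, and the Lagrangian (\ref{eq:L}) shows that it cannot be improved. If all dark matter is to be cold, the exact condition is Eq.~(\ref{eq:window}), which can be used directly as a prior in data analysis. Eq.~(\ref{eq:scal}) limits the cold matter that can survive on a scaling attractor invoked to solve the coincidence problem.

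For the logarithmic interactions, the admissible parameters are given by Eq.~(\ref{eq:adm1}) with $b>0$ and by Eq.~(\ref{eq:adm2}). Among the four choices of model and sign, only Model~1 with $b>0$ combines a healthy action, a standard matter era and a finite ratio of the densities at late times. The criterion thus separates fits whose values of $\chi^{2}$ in Ref.~\cite{KK} are almost equal.

The necessity statement does not cover vector fields, higher derivatives, dissipation or modified gravity. It also does not apply to a theory adjusted to reproduce one history with a fixed matter content, since then $Y$ in Eq.~(\ref{eq:Y}) need not vanish. The action (\ref{eq:L}) is an effective description of a medium, and its stability has been established for short linear waves on FRW backgrounds. We have made no new fit to data: the numbers above are values of our formulas at published parameters. Once $C$ is chosen, the action fixes the perturbation equations on all scales, so these models can next be tested against the growth of structure and the microwave background.

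\end{document}
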